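\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\fr}{\mathfrak{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\bm{a}}
\newcommand{\te}{\theta}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbf{1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ham}{Ham}

\title{The sharp multiple testing boundary under arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax multiple testing risk FDR+FNR in the sparse sequence model, with no assumption on the null and alternative densities. For $s$ signals with arbitrary prescribed minimal strengths, this risk lies within $C\sqrt{\rho_*/s}$ of a quantity $\rho_*$ defined by a testing problem with a single observation. The bound is non-asymptotic, $C$ is universal, and the order of the remainder cannot be improved. Under a beta-min condition, if the number of signals is known only up to a diverging window, the ratio of the risk to $\rho_*$ tends to one at every signal strength. This strengthens the boundary theorem of Abraham, Castillo and Roquain, which needs light tails and a monotone likelihood ratio and has an additive $o(1)$ error. As applications we obtain the boundaries for Laplace and long-tailed noise, and, for Gaussian noise, the second-order term at the boundary and the exact constant for large signals. We also show that adaptation, which is possible for Gaussian noise, fails for Laplace noise.
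\end{abstract}

\noindent\emph{Keywords:} multiple testing, minimax risk, False Discovery Rate, heavy tails, least favourable distribution.

\section{Introduction}

\subsection{Background}

The False Discovery Rate (FDR) \cite{BH} is the usual type I error when many hypotheses are tested together. Adding to it the expected fraction of missed signals, the False Negative Rate (FNR), gives a risk by which all procedures can be compared. Abraham, Castillo and Roquain \cite{ACR} found the limiting minimax value of this risk for sparse signals in light-tailed noise. In their setting the FDR of a thresholding rule jumps from one to zero within a vanishing interval of thresholds, and the position of the jump determines the answer. For heavier tails there is no such jump, and the two errors have to be balanced. The present work finds the balance in every model.

\subsection{Sparse sequence model}

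Let $(P_a)_{a\in\RR}$ be any family of probability distributions with densities $f_a$ on $\RR$. For an unknown $\te\in\RR^n$, the data are independent variables
\begin{equation}\label{model}
X_i\sim P_{\te_i},\qquad i=1,\dots,n,
\end{equation}
and the hypotheses $\te_i=0$ are to be tested. We write $S_\te=\{i:\te_i\ne0\}$, fix an integer $1\le s<n$, and put $\kappa=(n-s)/s$. The general theorems hold for all $n$ and $s$ in the stated ranges. Limits are always taken as
\begin{equation}\label{sparse}
s\to\infty,\qquad n/s\to\infty .
\end{equation}
In a \emph{location model}, $f_a=f(\cdot-a)$, and $\ol F(t)=\int_t^\infty f$.

\subsection{Multiple testing risks}

A procedure $\vphi$ selects a set of rejected coordinates. Let $N$ be the size of this set, $T$ the number of its elements in $S_\te$, and $V=N-T$. The loss and the risk are
\[
L=\frac{V}{N\vee1}+1-\frac{T}{|S_\te|},\qquad \fr(\te,\vphi)=E_\te L=\mathrm{FDR}(\te,\vphi)+\mathrm{FNR}(\te,\vphi).
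\]
All lower bounds below allow randomised procedures. All upper bounds on minimax risks hold without randomisation, see Remark~\ref{rem:derand}.

\subsection{Separation of hypotheses and minimax testing risk}

For $\ba=(a_1,\dots,a_s)$ with $0<a_1\le\dots\le a_s$, let $\Theta(\ba,s)$ consist of the vectors with exactly $s$ nonzero coordinates, which can be listed as $i_1,\dots,i_s$ so that $|\te_{i_j}|\ge a_j$. When all $a_j$ equal $a$ (the beta-min condition) we write $\Theta(a,s)$. The minimax risk over a set $\Theta$ is $\fr(\Theta)=\inf_\vphi\sup_{\te\in\Theta}\fr(\te,\vphi)$.

Theorem~1 of \cite{ACR} states that, in the Gaussian location model,
\begin{equation}\label{acr1}
\fr\big(\Theta(\sqrt{2\log(n/s)}+b,s)\big)=\ol\Phi(b)+o(1).
\end{equation}
Theorem~4 of \cite{ACR} is the general form of this result. In its version for location-type families, it gives
\begin{equation}\label{acr4}
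\fr(\Theta(\ba,s))=\Lambda_n+o(1),\qquad \Lambda_n=\frac1s\sum_{j=1}^sP_{a_j}\big((-\infty,a_n^*]\big).
\end{equation}
It assumes symmetry, stochastic monotonicity, increasing likelihood ratios, uniformly Lipschitz distribution functions, and the existence of $a_n^*\to\infty$ and $\delta_n\to0$ with
\begin{equation}\label{light}
\kappa P_0\big((a_n^*,\infty)\big)\to0,\qquad \kappa P_0\big((a_n^*-\delta_n,\infty)\big)\to\infty .
\end{equation}
As observed in \cite{ACR}, condition \eqref{light} already fails for Laplace noise.

\subsection{Questions of interest}

These results leave several questions open.
\begin{itemize}
\item What replaces \eqref{acr4} when none of its assumptions is made?
\item How accurate is the answer for finite $n$ and $s$?
\item Formula \eqref{acr4} does not give the size of a vanishing risk. Is there one formula, exact up to a factor $1+o(1)$, from weak to very strong signals?
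\item Do adaptive minimax procedures exist beyond light tails?
\end{itemize}
Our main result, Theorem~\ref{thm:main}, answers the first two: in every model,
\[
\big|\fr(\Theta(\ba,s))-\rho_*\big|\le C\sqrt{\rho_*/s},\qquad
\rho_*=\sup_{Q}\inf_{A}\Big\{\frac{\kappa P_0(A)}{\kappa P_0(A)+Q(A)}+1-Q(A)\Big\},
\]
where $A$ ranges over Borel sets and $Q$ over mixtures of the admissible average signal laws. The last two are addressed in Theorem~\ref{thm:ratio} and Proposition~\ref{prop:adapt}.

\subsection{Related literature}

The risk FDR+FNR was studied in \cite{AC,RRJW}, with lower bounds for thresholding procedures. The framework of \cite{RJW} covers more general models, still for procedures that reject the top observations. After \cite{ACR}, the Gaussian boundary was shown to be attained by further procedures, based on shrinkage priors \cite{PGC,BCV} or on step-down testing \cite{Gh}. These works keep the benchmarks \eqref{acr1}--\eqref{acr4}.

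Nie and Wu \cite{NW} obtain the limiting optimal tradeoff between the FDR and a type II error for two fixed densities and a fixed proportion of signals. They show that mixtures of thresholding rules arise, as they do in our upper bound. Here the alternatives are composite and heterogeneous, the signals may be sparse, and the bounds are uniform over all models.

For the Hamming loss, Butucea et al.\ \cite{BNST,BMNT} compare the minimax risk with that of the best coordinatewise rule, which is $s\,z(Q)$ in the notation of Lemma~\ref{lem:level}. The uniform prior on supports of size $s$, which we also use, is analysed in \cite{BMNT}. Such comparisons for additive losses belong to compound decision theory \cite{HR,GR,LH}.

Three ideas in the proofs have earlier sources. Weighted classification risks are used for the lower bound in \cite{ACR}. Testing against a concave capacity goes back to Huber and Strassen \cite{HS}. The mixture decomposition in Lemma~\ref{lem:post} is borrowed from work on shuffling in differential privacy \cite{BBGN,FMT}.

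\subsection{Outline and notation}

Section~\ref{sec:three} presents the results for three types of noise under the beta-min condition. Section~\ref{sec:gen} states the main theorem, and Section~\ref{sec:large} treats large signals. A discussion follows in Section~\ref{sec:disc}. The main theorem is proved in Section~\ref{sec:proof} and the other results in Section~\ref{sec:rest}.

\emph{Notation.} The standard normal density, distribution function and tail function are $\phi,\Phi,\ol\Phi$. We write $Q\psi=\int\psi\,dQ$, $\TV$ for total variation distance, and $C$ for universal constants. We set $0/0=0$.

\section{Sharp boundaries: beta-min condition and three types of noise}\label{sec:three}

\subsection{Minimax multiple testing risk}

The following consequence of Theorem~\ref{thm:main} shows how the boundary depends on the tails.

\begin{theorem}\label{thm:three}
Consider a location model in the regime \eqref{sparse}, and fix $b\in\RR$.
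\begin{enumerate}
\item[(i)] If $f=\phi$ and $\tau=\sqrt{2\log(n/s)}$, then
\[
\fr(\Theta(\tau+b,s))=\ol\Phi(b)+\frac{\phi(b)}{\tau}\Big\{1+\frac{b^2}2+\log\frac2{\Phi(b)}+o(1)\Big\}+O(s^{-1/2}).
\]
\item[(ii)] If $f(x)=e^{-|x|}/2$, then
\[
\fr\big(\Theta(\log(n/s)+b,s)\big)\to\min_{0\le u\le1/2}\Big\{u+\frac1{1+2e^bu(1-u)}\Big\}.
\]
The limit is smaller than $1$ if and only if $b>-\log2$.
\item[(iii)] Let $f$ be even and non-increasing on $[0,\infty)$, with $\ol F(x+1)/\ol F(x)\to1$ as $x\to\infty$. For any $a=a_n>0$, with $\lambda=2\kappa\ol F(a)$,
\[
\fr(\Theta(a,s))=\frac{\lambda}{1+\lambda}+o(1).
\]
\end{enumerate}
\end{theorem}

Part (i) identifies the remainder in \eqref{acr1} as soon as $s/\log(n/s)\to\infty$. In (ii), non-trivial testing stops at a finite value of $b$, which does not happen for Gaussian noise. Part (iii) covers Student laws and densities proportional to $e^{-|x|^\zeta}$ with $\zeta<1$. There the minimax risk is attained by a threshold whose FNR vanishes. This reverses the finding of \cite{ACR} that the FNR carries the whole risk for light tails.

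\subsection{Adaptation}

For Gaussian noise, procedures that know neither the sparsity nor the signal strength attain \eqref{acr1} \cite[Theorem~2]{ACR}. This does not extend to all models.

\begin{prop}\label{prop:adapt}
In the setting of Theorem~\ref{thm:three}(ii), let $a=\log(n/s)+b$, and let $s'$ satisfy $s/s'\to0$ and $s'/n\to0$. For every sequence of procedures $\vphi$,
\[
\sup_{\te\in\Theta(1/n,s')}\fr(\te,\vphi)\ge1+\frac{1-\sup_{\te\in\Theta(a,s)}\fr(\te,\vphi)}{1+e^b}-o(1).
\]
\end{prop}

Rejecting nothing has risk $1$. Hence, for $b>-\log2$, no procedure is asymptotically minimax over both classes.

\section{Sharp boundaries: arbitrary signal strengths and arbitrary noise}\label{sec:gen}

\subsection{The benchmark}

Let $Q_\te=|S_\te|^{-1}\sum_{i\in S_\te}P_{\te_i}$, and let $\cQ$ be the convex hull of $\{Q_\te:\te\in\Theta(\ba,s)\}$. Define
\begin{equation}\label{rho}
r(x,y)=\frac x{x+y}+1-y,\qquad \rho(Q)=\inf_A r\big(\kappa P_0(A),Q(A)\big),\qquad \rho_*=\sup_{Q\in\cQ}\rho(Q).
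\end{equation}
Taking $A$ empty shows that $\rho_*\le1$. When $|S_\te|=s$ the loss is $L=r(V/s,T/s)$. So $r(\kappa P_0(A),Q_\te(A))$ is the loss of the rule ``reject when $X_i\in A$'' with the counts replaced by their means.

\subsection{Main result in the general setting}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every model \eqref{model}, all $1\le s<n$ and every $\ba$,
\[
\rho_*-C\sqrt{\rho_*/s}\ \le\ \fr(\Theta(\ba,s))\ \le\ \rho_*+5\sqrt{\rho_*/s}.
\]
For beta-min classes one may take $C=24$.
\end{theorem}

Thus $\fr(\Theta(\ba,s))=\rho_*+O(s^{-1/2})$ always, and $\fr(\Theta(\ba,s))/\rho_*\to1$ whenever $s\rho_*\to\infty$. Neither statement can be improved in general.

\begin{prop}\label{prop:sharp}
Let $n\ge2s$ and $1/s\le c\le1/2$. There is a model in which, for every $\ba$,
\[
\rho_*=c\qquad\text{and}\qquad\fr(\Theta(\ba,s))\le c-\tfrac17\sqrt{c/s}.
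\]
\end{prop}

In \eqref{rho} the set $A$ may depend on $Q$, which the statistician does not know. Since $r$ is not convex, the usual minimax theorems do not allow one to exchange the supremum and the infimum. We show instead that a single score function serves all $Q\in\cQ$, provided its threshold is chosen from the data.

\begin{remark}[Computing $\rho_*$]\label{rem:thr}
Let $\ol Q=(2s)^{-1}\sum_j(P_{a_j}+P_{-a_j})$ and $A_t=\{x:|x|>t\}$. Suppose that $f_0>0$, that $P_a(A_t)$ is a non-decreasing function of $|a|$, and that $d\ol Q/dP_0$ is a non-decreasing function of $|x|$. This is the case in the Gaussian and Laplace location models. Then $Q(A_t)\ge\ol Q(A_t)$ for all $Q\in\cQ$, and the Neyman--Pearson lemma gives
\begin{equation}\label{thr}
\rho_*=\rho(\ol Q)=1\wedge\inf_{t\ge0}r\big(\kappa P_0(A_t),\ol Q(A_t)\big).
\end{equation}
\end{remark}

\begin{remark}[Recovering \eqref{acr4}]
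Under the assumptions of \cite{ACR} listed above, the set $A_{a_n^*}$ and the bound $\rho_*\le1$ give $\rho_*\le\Lambda_n+o(1)$. For $Q=s^{-1}\sum_jP_{a_j}$, the Neyman--Pearson lemma reduces \eqref{rho} to half-lines $(t,\infty)$. If $t\le a_n^*-\delta_n$ then $r\ge1-o(1)$ by \eqref{light}. Otherwise $r\ge\Lambda_n-o(1)$ by the Lipschitz condition. Hence $\rho_*=\Lambda_n+o(1)$.
\end{remark}

\section{Large signal regime and exact constants}\label{sec:large}

When $s\rho_*$ is bounded, an optimal procedure makes a bounded expected number of errors, and knowing $s$ exactly can help to correct them. The next result shows that, for beta-min classes, this is the only obstruction to a multiplicative approximation. For an integer $\omega$, let
\[
\Theta^\omega(a,s)=\bigcup_{k=s}^{s+\omega}\Theta(a,k).
\]

\begin{theorem}\label{thm:ratio}
Let $n\ge2s$ and $1\le\omega<n-s$. For every model \eqref{model} and every $a>0$, with $\rho_*$ the benchmark of $\Theta(a,s)$,
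\[
\big|\fr(\Theta^\omega(a,s))-\rho_*\big|\le C\big(s^{-1/3}+\omega^{-1}\big)\rho_* .
\]
\end{theorem}

For Gaussian noise this yields one formula for all signal strengths.

\begin{corollary}\label{cor:gauss}
In the Gaussian location model under \eqref{sparse}, let $a=a_n>0$ be arbitrary and put
\[
t_*=\frac a2+\frac{\log(2\kappa)}a,\qquad \Psi=\ol\Phi(a-t_*)+2\kappa\ol\Phi(t_*).
\]
Then $\fr(\Theta(a,s))\sim\Psi$ if $s\Psi\to\infty$, and $\fr(\Theta^\omega(a,s))\sim\Psi$ if $\omega\to\infty$ and $\omega<n-s$.

In particular, fix $0<\beta<1$, $\alpha>\beta$ and $0<A<B$. Over the union of the classes $\Theta(\sqrt{2\alpha\log n},k)$ with $An^{1-\beta}\le k\le Bn^{1-\beta}$, the minimax risk is equivalent to
\begin{equation}\label{const}
\frac{2\alpha^{3/2}}{\sqrt\pi\,(\alpha^2-\beta^2)}\Big(\frac2A\Big)^{\frac{\alpha-\beta}{2\alpha}}\,\frac{n^{-(\alpha-\beta)^2/(4\alpha)}}{\sqrt{\log n}}.
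\end{equation}
\end{corollary}

Theorem~8 of \cite{ACR} gives the order of \eqref{const}, without the constant.

\begin{remark}[Exactly known sparsity]
The window is needed even for Gaussian noise. On $\Theta(a,s)$, reject the $s$ largest $|X_i|$. Then $L=2V/s$, and $V$ is at most the number of pairs of a signal and a null that are ranked in the wrong order. Each pair is misranked with probability at most $2\ol\Phi(a/\sqrt2)$, so the risk is at most $4n\ol\Phi(a/\sqrt2)$. For $a=\sqrt{2\alpha\log n}$ this is $O(n^{1-\alpha/2})$, which is polynomially smaller than \eqref{const} when $\alpha\ge4$. The rates for exactly and approximately known sparsity therefore differ, contrary to an expectation expressed in the supplement of \cite{ACR}.
\end{remark}

\section{Discussion}\label{sec:disc}

\emph{Overview of the results.} The minimax risk of testing $n$ independent hypotheses is given, with the best possible uniform remainder, by a variational problem for one observation. No condition on the densities is involved. Light tails are the special case in which the first term of $r$ is negligible at the optimum.

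\emph{Future directions.} For exactly known $s$ and bounded $s\rho_*$, the benchmark is not asymptotically exact in general, and we do not determine the risk there. We have not tried to optimise the constants, or the exponent $1/3$ in Theorem~\ref{thm:ratio}. Our procedure depends on the model, on $s$ and on $\ba$. Proposition~\ref{prop:adapt} shows that dependence on the class cannot always be avoided, and it would be of interest to characterise the models that allow adaptation. Dependent observations are not covered.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two lemmas}

The proof rests on the concavity of the level curves of $r$. For $c\in(0,1)$ put $\gamma=1-c$. Let $p:[0,\infty)\to[0,1)$ be the inverse of $u\mapsto u(u+\gamma)/(1-u)$, and set
\[
g(x)=\gamma+p(x),\qquad \tilde r(x,y)=p(x)+1-y.
\]
These functions depend on $c$. We also define $z(Q)=\inf_A\{\kappa P_0(A)+Q(A^c)\}$.

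\begin{lemma}\label{lem:level}
Let $x\ge0$ and $y\in[0,1]$.
\begin{enumerate}
\item[(a)] The function $p$ is concave, with $p(0)=0$ and $0<p'\le1/\gamma$. Writing $p,g$ for $p(x),g(x)$, we have $(1-p)x=pg$ and $p^2/x\le p/g\le c\vee p$.
\item[(b)] The numbers $r(x,y)-c$ and $\tilde r(x,y)-c$ have the same sign, and $(c-r)_+\le2(c-\tilde r)_+$.
\item[(c)] If $0\le\delta\le1-y$, then $r(x,y+\delta)\ge(1\wedge r(x,y))-2\delta$. In particular $|\rho(Q)-\rho(Q')|\le2\TV(Q,Q')$.
\item[(d)] $\rho(Q)/(1+\rho(Q))\le z(Q)\le\rho(Q)/(1-\rho(Q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The power series of $u(u+\gamma)/(1-u)$ has non-negative coefficients and starts with $\gamma u$. This gives the first claims, and $(1-p)x=pg$ is the definition of $p$. Next, $p^2/x=p(1-p)/g$. Finally, $p/g=p/(p+1-c)$ is at most $c$ if $p\le c$, and at most $p$ otherwise.

(b) We have $\tilde r-c=g-y$ and $p=x/(x+g)$. Hence $r-c=(g-y)\{1+p/(x+y)\}$. If $y>g$, the factor in braces is at most $2$.

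(c) For $0<c<1\wedge r(x,y)$, part (b) gives $\tilde r(x,y+\delta)\ge c-\delta$, and then $r(x,y+\delta)\ge c-2\delta$.

(d) Put $z=x+1-y$. If $z<1$, then $x+y\ge1-z$, so $r\le z/(1-z)$. If $r<1$, let $u=x/(x+y)\le r$. Then $x=uy/(1-u)\le u/(1-r)$, so $z\le r/(1-r)$. Now take infima over $A$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y_1,\dots,Y_m$ be independent with values in $[0,1]$, and let $F:[0,1]\to[0,1]$ be measurable. For any countable family of non-increasing functions $h:[0,1]\to[0,1]$,
\[
E\sup_h\Big|\sum_i\big\{(Fh)(Y_i)-E(Fh)(Y_i)\big\}\Big|\le4\Big(\sum_iEF(Y_i)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By symmetrisation, the left side is at most $2E\sup_h|\sum_i\eps_i(Fh)(Y_i)|$, with independent random signs $\eps_i$. Condition on the $Y_i$ and label them increasingly. By Abel summation the supremum is at most $\max_k|\sum_{i\le k}\eps_iF(Y_i)|$. By Doob's $L^2$ inequality this has conditional mean at most $2(\sum_iF(Y_i)^2)^{1/2}$. Conclude with Jensen's inequality and $F^2\le F$.
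\end{proof}

\subsection{Lower bound}

Fix a distribution $Q$. In the \emph{$Q$-model}, $S$ is a uniformly chosen subset of $\{1,\dots,n\}$ of size $s$. Given $S$, the $X_i$ are independent, with law $Q$ for $i\in S$ and $P_0$ otherwise. Put
\[
\mu=sQ,\quad \nu=(n-s)P_0,\quad q=\frac{d\mu}{d(\mu+\nu)},\quad q_i=q(X_i),\quad \ell_i=P(i\notin S\mid X).
\]
If the labels were independent, $\ell_i$ would equal $1-q_i$. The next lemma bounds the effect of knowing $|S|$.

\begin{lemma}\label{lem:post}
Suppose that $W=s\,z(Q)>0$. There is a statistic $\delta\in[0,1]$ with $E\delta\le3/\sqrt W$ such that, almost surely and for all $i$,
\[
\ell_i\ge(1-\delta)(1-q_i),\qquad 1-\ell_i\ge(1-\delta)q_i .
\]
Moreover, given $X$, the variables $\II\{i\in S\}$ have non-positive pairwise covariances.
\end{lemma}

\begin{proof}
Consider an auxiliary model with i.i.d.\ Bernoulli$(s/n)$ labels $\xi_i$, in which $X_i$ has law $Q$ if $\xi_i=1$ and $P_0$ otherwise. Given $X$, the $\xi_i$ are independent Bernoulli$(q_i)$. Conditioning on $\sum\xi_i=s$ gives the $Q$-model. Let
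\[
e_k=P\Big(\sum_j\xi_j=k\Bigm| X\Big),\qquad b_k=P\Big(\sum_{j\ne i}\xi_j=k\Bigm| X\Big).
\]
Then $e_k=(1-q_i)b_k+q_ib_{k-1}$, $\ell_i=(1-q_i)b_s/e_s$ and $1-\ell_i=q_ib_{s-1}/e_s$.

The law of a sum of independent Bernoulli variables is log-concave, by Newton's inequalities. So $b_k\ge b_{k-1}$ or $b_k\ge b_{k+1}$, and hence $b_k\ge e_k\wedge e_{k+1}$. The two inequalities of the lemma follow, with
\[
\delta=(1-e_{s+1}/e_s)_+\vee(1-e_{s-1}/e_s)_+ .
\]
For $i\ne j$, let $(b'_k)$ be the conditional law of the sum of the labels other than $\xi_i,\xi_j$. The covariance in the lemma is a non-negative multiple of $b'_{s-2}b'_s-(b'_{s-1})^2$, which is non-positive.

It remains to bound $E\delta$. Let $M_k$ be the law of $X$ given $\sum\xi_i=k$, and let $M$ be its unconditional law. Then $e_k=B_k\,dM_k/dM$, where $B_k=P(\Bin(n,s/n)=k)$. Since $B_{s+1}/B_s=s/(s+1)$ and $B_{s-1}/B_s=(n-s)/(n-s+1)$, integration against $M_s$ gives
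\begin{equation}\label{Edelta}
E\delta\le\TV(M_s,M_{s+1})+\TV(M_s,M_{s-1})+\frac1{s+1}+\frac1{n-s+1}.
\end{equation}
The number $W$ is the mass of $\mu\wedge\nu$, so $W\le s\wedge(n-s)$. With $H=(\mu\wedge\nu)/W$, $\alpha_1=W/s$ and $\alpha_0=W/(n-s)$, we can write
\[
Q=\alpha_1H+(1-\alpha_1)Q^\circ,\qquad P_0=\alpha_0H+(1-\alpha_0)P^\circ
\]
for probability measures $Q^\circ,P^\circ$. To sample from $M_k$, draw independent $K_1\sim\Bin(k,1-\alpha_1)$ and $K_0\sim\Bin(n-k,1-\alpha_0)$. Then draw $K_1$ points from $Q^\circ$, $K_0$ from $P^\circ$ and the rest from $H$, and permute them at random. Only the law of $(K_1,K_0)$ depends on $k$.

The likelihood ratio of $\Bin(m,1-\alpha)$ with respect to $\Bin(m+1,1-\alpha)$ is $Y/EY$, where $Y\sim\Bin(m+1,\alpha)$ counts the failures. The distance between these laws is therefore $\frac12E|Y/EY-1|\le\frac12((m+1)\alpha)^{-1/2}$. For $k\in\{s-1,s\}$ we obtain
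\[
\TV(M_k,M_{k+1})\le\frac1{2\sqrt{(k+1)\alpha_1}}+\frac1{2\sqrt{(n-k)\alpha_0}}\le\frac1{\sqrt W}.
\]
By \eqref{Edelta}, $E\delta\le2/\sqrt W+2/(W+1)\le3/\sqrt W$.
\end{proof}

We next bound the expected shortfall of the loss, and not only its mean. This will allow us to condition the prior on an event.

\begin{prop}\label{prop:short}
Let $c\in(0,1)$ and $\rho(Q)\ge c$. In the $Q$-model, every procedure satisfies
\[
E(c-L)_+\le24\sqrt{c/s}.
\]
\end{prop}

\begin{proof}
We may assume $sc\ge1$, since otherwise $c\le\sqrt{c/s}$. By conditioning on any auxiliary randomness, we may also assume that the rejection set $R$ is a function of $X$. Lemma~\ref{lem:level}(b) gives
\begin{equation}\label{core}
Q(A^c)+p(\kappa P_0(A))\ge c\qquad\text{for all }A.
\end{equation}

\emph{Step 1 (independent labels).} Put $v^0=s^{-1}\sum_{i\in R}(1-q_i)$ and $w^0=s^{-1}\sum_{i\notin R}q_i$. For $0<\lambda\le1/\gamma$, define
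\[
Z_\lambda=\frac1s\sum_{i=1}^nq_i\wedge\lambda(1-q_i),\qquad p^*(\lambda)=\sup_{x\ge0}\{p(x)-\lambda x\}\ge0.
\]
With $A=\{q>\lambda(1-q)\}$, the mean of $Z_\lambda$ given $S$ is $z_\lambda=Q(A^c)+\lambda\kappa P_0(A)$. By \eqref{core}, $z_\lambda+p^*(\lambda)\ge c$.

The function $\lambda\mapsto z_\lambda$ is continuous, non-decreasing and tends to $0$ at $0$. Let $\lambda_0$ be the largest $\lambda\le1/\gamma$ with $z_\lambda\le c$, and let $D=\sup_{\lambda\le\lambda_0}|Z_\lambda-z_\lambda|$. Take $F(u)=u\wedge\lambda_0(1-u)$. For $\lambda\le\lambda_0$, the ratio $\{u\wedge\lambda(1-u)\}/F(u)$, extended continuously to $[0,1]$, is non-increasing and at most $1$. Lemma~\ref{lem:max}, applied given $S$ with rational $\lambda$, shows that $ED\le4\sqrt{c/s}$.

For $\lambda\le\lambda_0$ we have $Z_\lambda+p^*(\lambda)\ge c-D$. This also holds for $\lambda_0<\lambda\le1/\gamma$, because then $z_{\lambda_0}=c$ and $Z_\lambda\ge Z_{\lambda_0}$. Choosing $\lambda=p'(v^0)$, we get by concavity
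\begin{equation}\label{step1}
w^0+p(v^0)=w^0+\lambda v^0+p^*(\lambda)\ge Z_\lambda+p^*(\lambda)\ge c-D.
\end{equation}

\emph{Step 2 (posterior means).} Let $\hat v$ and $\hat w$ be the means of $v=V/s$ and $w=1-T/s$ given $X$, and put $\Lambda=\hat w+p(\hat v)$. Lemma~\ref{lem:post} gives $\hat v\ge(1-\delta)v^0$ and $\hat w\ge(1-\delta)w^0$. Since $p$ is concave and increasing with $p(0)=0$, it follows from \eqref{step1} that $\Lambda\ge(1-\delta)(c-D)$. Lemma~\ref{lem:level}(d) gives $W\ge sc/2$. Hence
\begin{equation}\label{step2}
E(c-\Lambda)_+\le cE\delta+ED\le9\sqrt{c/s}.
\end{equation}

\emph{Step 3 (posterior fluctuations).} As $V+T$ is a function of $X$, there is a single variable $\xi$ with $v=\hat v-\xi$ and $w=\hat w-\xi$. Both $sv$ and $sw$ are sums of indicators with non-positive conditional covariances. Therefore $E[\xi^2\mid X]\le(\hat v\wedge\hat w)/s$. Concavity gives $p(v)\ge p(\hat v)-|\xi|p(\hat v)/\hat v$, so
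\[
w+p(v)\ge\Lambda-\zeta,\qquad \zeta=|\xi|\big(1+p(\hat v)/\hat v\big).
\]
By Lemma~\ref{lem:level}(a),
\[
E[\zeta^2\mid X]\le\frac1s\Big(\sqrt{\hat w}+\frac{p(\hat v)}{\sqrt{\hat v}}\Big)^2\le\frac{4(c\vee\Lambda)}s.
\]
If $\Lambda\le2c$, then $E[(c-w-p(v))_+\mid X]\le(c-\Lambda)_++3\sqrt{c/s}$. If $\Lambda>2c$, then $(c-w-p(v))_+\le(\zeta-\Lambda/2)_+\le\zeta^2/(2\Lambda)$, which has conditional mean at most $2/s\le2\sqrt{c/s}$. Together with \eqref{step2}, this gives $E(c-w-p(v))_+\le12\sqrt{c/s}$. Since $L=r(v,1-w)$, Lemma~\ref{lem:level}(b) completes the proof.
\end{proof}

Every $Q\in\cQ$ can be written as $s^{-1}\sum_jQ_j$, where $Q_j$ is a finite mixture of laws $P_t$ with $|t|\ge a_j$. Fix such a $Q$ and $0<c<\rho(Q)$. For a beta-min class, the $Q$-model comes from a prior on $\Theta(a,s)$. Proposition~\ref{prop:short} then gives the lower bound with $C=24$, on letting $c\uparrow\rho_*$.

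For general $\ba$, independent draws from $Q$ may contain too many weak signals, so we thin these out. We prove $\fr(\Theta(\ba,s))\ge c-8000\sqrt{c/s}$, and may assume $\sqrt{sc}>8000$. Put $\eps=(sc)^{-1/2}$ and $k=\lceil3600/\eps\rceil<s$. Define
\[
u_j=(1-\eps)(j-k)_+/s\quad(j<s),\qquad u_s=1.
\]
Choose $S$ uniformly. For $i\in S$, draw an independent uniform variable $U_i$ on $[0,1]$, set $J_i=\min\{j:U_i\le u_j\}$, and draw $\te_i$ from the mixing distribution of $Q_{J_i}$. Set $\te_i=0$ outside $S$.

The pair $(S,X)$ follows the $Q'$-model for a distribution $Q'\ge(1-\eps)s^{-1}\sum_{j>k}Q_j$. Thus $Q'(A^c)\ge(1-\eps)Q(A^c)-k/s$ for all $A$. By \eqref{core} and Lemma~\ref{lem:level}(b),
\[
\rho(Q')\ge c':=c-2(\eps c+k/s)\ge c-7204\sqrt{c/s}>0.
\]

Let $H_j=\#\{i\in S:J_i\le j\}$, and let $\mathcal E$ be the event that $H_j\le j$ for all $j<s$. On $\mathcal E$, the $j$th smallest of the $J_i$ is at least $j$, so $\te\in\Theta(\ba,s)$. For $j\le k$ we have $H_j=0$ almost surely. For $j=k+m<s$, the inequality $H_j>j$ means $H_j-EH_j>k+\eps m$. If $l\ge0$ is the smallest integer with $m\le m_l:=2^lk/\eps$, then $k+\eps m\ge2^{l-1}k$. Apply Lemma~\ref{lem:max} with $F=\II_{[0,m_l/s]}$ and $h=\II_{[0,u_j]}$, and then Markov's inequality:
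\[
P(\mathcal E^c)\le\sum_{l\ge0}\frac{4\sqrt{m_l}}{2^{l-1}k}\le\frac{28}{\sqrt{\eps k}}<\frac12 .
\]
Proposition~\ref{prop:short} now gives, for every procedure,
\[
\sup_{\te\in\Theta(\ba,s)}\fr(\te,\vphi)\ge E[L\mid\mathcal E]\ge c'-2E(c'-L)_+\ge c-8000\sqrt{c/s}.
\]
Letting $c\uparrow\rho_*$ proves the lower bound.

\subsection{Upper bound}\label{sec:ub}

If $\rho_*=1$ it suffices to reject nothing. Otherwise fix $c\in(\rho_*,1)$. For a measurable $\psi:\RR\to[0,1]$, let
\[
\Gamma(\psi)=\int_0^1p\big(\kappa P_0(\psi>u)\big)\,du.
\]

\begin{lemma}\label{lem:score}
There is a function $\psi:\RR\to[0,1]$ with finitely many values such that $Q(1-\psi)+\Gamma(\psi)\le c$ for all $Q\in\cQ$.
\end{lemma}

\begin{proof}
We use Fan's minimax theorem \cite{Fan}. Let $\mathcal T$ be a compact convex subset of a Hausdorff topological vector space and $\cQ$ a convex set. If $G(\psi,Q)$ is convex and lower semicontinuous in $\psi$ and concave in $Q$, then $\min_\psi\sup_QG=\sup_Q\min_\psi G$.

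Take for $\mathcal T$ the set of $[0,1]$-valued functions, which is weakly compact in $L^2(\phi(x)dx)$. Take $G(\psi,Q)=Q(1-\psi)+\Gamma(\psi)$, which is affine in $Q$. By concavity, $p(\kappa t)=\int(t\wedge\alpha)\,m(d\alpha)$ for $t\in[0,1]$, where $m$ is a finite positive measure on $(0,1]$. Moreover,
\[
\int_0^1\big(P_0(\psi>u)\wedge\alpha\big)\,du=\min_{0\le v\le1}\{\alpha v+P_0(\psi-v)_+\}.
\]
The right side is a partial minimum of a jointly convex function, so it is convex in $\psi$. Hence $\Gamma$ is convex. By dominated convergence, $G(\cdot,Q)$ is norm continuous on $\mathcal T$. Being convex, it is weakly lower semicontinuous.

For each $Q\in\cQ$ some set $A$ has $r(\kappa P_0(A),Q(A))\le(c+\rho_*)/2$. By Lemma~\ref{lem:level}(b),
\[
G(\II_A,Q)=\tilde r(\kappa P_0(A),Q(A))\le c-(c-\rho_*)/4.
\]
So some $\psi$ satisfies this last bound for all $Q$ at once. Replacing $\psi$ by $\lfloor j\psi\rfloor/j$ increases $G$ by at most $1/j$, and we take $j$ large.
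\end{proof}

\emph{The procedure.} For $u\in[0,1]$ put $x_u=\kappa P_0(\psi>u)$, $p_u=p(x_u)$, $g_u=g(x_u)$ and $m_u=s^{-1}\#\{i:\psi(X_i)>u\}$. Define a rejection set and a weight by
\[
(R_u,\pi_u)=\begin{cases}\big(\{i:\psi(X_i)>u\},\ m_u/(m_u+p_u)\big)&\text{if }m_u\ge g_u/2,\\ (\varnothing,\ 1/2)&\text{otherwise.}\end{cases}
\]
Since $p_u\le g_u$, we have $\pi_u\ge1/3$. Draw $u$ with density proportional to $\pi_u$, and reject $R_u$.

\emph{Its risk.} We treat any $\te$ with $k=|S_\te|\ge s$ and $Q_\te\in\cQ$, as this is needed for Theorem~\ref{thm:ratio}. Let $L_u$ be the loss of $R_u$, and put
\[
v_u=s^{-1}\#\{i\notin S_\te:\psi(X_i)>u\},\qquad y_u=k^{-1}\#\{i\in S_\te:\psi(X_i)>u\}.
\]
Note that $m_u\ge v_u+y_u$. We claim that
\begin{equation}\label{key}
\pi_u(L_u-c)\le g_u-y_u+\frac{2(1-p_u)}{g_u}(v_u-x_u)_+ .
\end{equation}
Drop the index $u$. If $m<g/2$, then $\pi(L-c)=\gamma/2\le g/2\le g-y$. If $m\ge g/2$, then $L-c=v/m+\gamma-y$, and using $pg=(1-p)x$ we find
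\[
\pi(L-c)-(g-y)=\frac{v-p(m+g-y)}{m+p}\le\frac{v-p(v+g)}{m+p}=\frac{(1-p)(v-x)}{m+p}.
\]
This proves \eqref{key}.

Let $Y=\int_0^1y_u\,du=k^{-1}\sum_{i\in S_\te}\psi(X_i)$ and $\bar g=\int_0^1g_u\,du=\gamma+\Gamma(\psi)$. Lemma~\ref{lem:score} gives $\bar g\le EY\le1$ and $\operatorname{Var}Y\le Q_\te(1-\psi)/k\le c/s$. Hence $E(\bar g-Y)_+\le\frac12\sqrt{c/s}$. Similarly, $Ev_u\le x_u$ and $\operatorname{Var}v_u\le x_u/s$, so $E(v_u-x_u)_+\le\frac12\sqrt{x_u/s}$. By Lemma~\ref{lem:level}(a) and Jensen's inequality,
\[
\int_0^1\frac{(1-p_u)\sqrt{x_u}}{g_u}\,du\le\int_0^1\sqrt{1-\gamma/g_u}\,du\le\sqrt{1-\gamma/\bar g}\le\sqrt c .
\]
Integrating \eqref{key} therefore yields
\[
\fr(\te,\vphi)-c=E\,\frac{\int_0^1\pi_u(L_u-c)\,du}{\int_0^1\pi_u\,du}\le3E\Big(\int_0^1\pi_u(L_u-c)\,du\Big)_+\le\frac92\sqrt{c/s}.
\]
Letting $c\downarrow\rho_*$ completes the proof of Theorem~\ref{thm:main}. \qed

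\begin{remark}[Removing the randomisation]\label{rem:derand}
The procedure uses only $(\psi(X_i))_i$ and an independent uniform variable, and the latter can be extracted from the data. If $x$ lies in a level set $B$ of $\psi$ with $P_0(B)>0$, put $h(x)=P_0(B\cap(-\infty,x])/P_0(B)$. Put $h=0$ elsewhere. For a null coordinate, $h(X_i)$ is uniform and independent of $\psi(X_i)$ and of all other coordinates. As there is at least one null, $\sum_ih(X_i)$ modulo $1$ is uniform and independent of $(\psi(X_i))_i$. The same device applies to the procedure in Section~\ref{sec:ratio}.
\end{remark}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

Here $\cQ$ is the convex hull of $\{P_t:|t|\ge a\}$, so $Q_\te\in\cQ$ throughout $\Theta^\omega(a,s)$. The upper bound of Section~\ref{sec:ub} thus holds on this class. The lower bound of Theorem~\ref{thm:main} holds by inclusion. This proves the result when $\rho_*\ge s^{-1/3}/4$, and we now assume $\rho_*<s^{-1/3}/4$.

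\emph{Upper bound.} Let $\rho_*/(1-\rho_*)<z<1$. By Lemma~\ref{lem:level}(d) and the argument of Lemma~\ref{lem:score}, some finitely valued $\psi$ satisfies $\kappa P_0\psi+Q(1-\psi)\le z$ for all $Q\in\cQ$. Reject each coordinate independently with probability $\psi(X_i)$. Put $x=\kappa P_0\psi$ and $y=Q_\te\psi\ge1-z$. As $T$ is a sum of independent Bernoulli variables,
\[
E\frac1{1+T}=\int_0^1Et^T\,dt\le\int_0^1e^{-(1-t)ET}dt\le\frac1{sy}.
\]
Summing over the nulls gives $\mathrm{FDR}\le(n-s)P_0\psi\cdot E(1+T)^{-1}\le x/y$. The risk is then at most $x/y+1-y\le z/(1-z)$. Letting $z$ decrease to its lower limit, we obtain
\[
\fr(\Theta^\omega(a,s))\le\frac{\rho_*}{1-2\rho_*}\le(1+s^{-1/3})\rho_*.
\]

\emph{Lower bound.} By shrinking the class we may assume $\omega\le\sqrt s$. Fix $Q\in\cQ$, and put $z=z(Q)$ and $\bar s=s+\omega$. Draw $|S|$ uniformly from $\{s,\dots,\bar s\}$, then $S$ uniformly, and then independent signals from the mixing distribution of $Q$.

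Let $\Ham(\vphi)=V+|S|-T$ be the number of errors. To bound the error probability at a coordinate, reveal all the other labels and use the Bayes test. We sum over coordinates and over revealed configurations with $k$ signals, using $n\binom{n-1}k/\binom n{k+1}=k+1$ and $n\binom{n-1}k/\binom nk=n-k$. For every procedure, this gives
\begin{equation}\label{ham}
E\Ham\ge\frac1{\omega+1}\sum_{k=s}^{\bar s-1}\big((k+1)Q\wedge(n-k)P_0\big)(\RR)\ge(1-\omega^{-1})(1-s^{-1/2})\,sz.
\end{equation}
The last step uses $n-k\ge(1-\omega/s)(n-s)$, which holds as $n\ge2s$.

Let $\vphi^0$ reject when $X_i$ lies in a set attaining $z(Q)$. Given $S$, the mean and variance of $\Ham(\vphi^0)$ are at most $\bar sz$. Put $\eta=z+s^{-1/2}$. The inequality $(\xi-t)_+\le\xi^2/(4t)$ gives $E(\Ham(\vphi^0)-\eta\bar s)_+\le z\sqrt s/4$.

Given $\vphi$, with loss $L$ and $N$ rejections, let $\vphi'$ equal $\vphi$ when $N\le(1+\eta)\bar s$ and $\vphi^0$ otherwise. In the first case $\Ham(\vphi')\le(1+\eta)\bar sL$. In the second case $L\ge\eta/(1+\eta)$. In both cases,
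\[
\Ham(\vphi')\le(1+\eta)\bar sL+(\Ham(\vphi^0)-\eta\bar s)_+ .
\]
Applying \eqref{ham} to $\vphi'$ gives $EL\ge z(1-\omega^{-1}-z-4s^{-1/2})$. By Lemma~\ref{lem:level}(d), $\rho(Q)(1-\rho_*)\le z\le2\rho_*$. Taking the supremum over $Q$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:three}}

By Theorem~\ref{thm:main} it suffices to compute $\rho_*$. In cases (i) and (ii) we use \eqref{thr}, in which $\ol Q(A_t)=\ol F(t-a)+\ol F(t+a)$. By Lemma~\ref{lem:level}(c),
\begin{equation}\label{onesided}
\rho_*=1\wedge\inf_{t\ge0}r\big(2\kappa\ol F(t),\ol F(t-a)\big)+O(\ol F(a)).
\end{equation}

(i) The last term is $o(1/\tau)$. Write $t=\tau+u/\tau$ and $x=2\kappa\ol\Phi(t)$, and set
\[
\Delta(u)=\tau\{r(x,\Phi(b-u/\tau))-\ol\Phi(b)\}.
\]
Locally uniformly in $u$, we have $\tau x\to2\phi(0)e^{-u}$, and so
\[
\Delta(u)\to\phi(b)u+2\phi(0)e^{-u}/\Phi(b).
\]
The minimum of this limit is $\phi(b)\{1+b^2/2+\log(2/\Phi(b))\}$.

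It remains to check that $\Delta(u_n)\to\infty$ when $|u_n|\to\infty$. If $u_n\to+\infty$, use $\Delta(u)\ge\tau\{\Phi(b)-\Phi(b-u/\tau)\}$. If $u_n\to-\infty$, fix $x_0$ with $x_0/(1+x_0)>\ol\Phi(b)$. For $x\ge x_0$, use $r\ge x/(1+x)$. For $x<x_0$, we have $\Delta(u)\ge\tau x/(1+x_0)-|u|$. As $0\le t\le\tau$, Mills' ratio bounds $\tau x$ from below by a positive constant times $e^{|u|/2}$. The claim follows.

(ii) For $t\ge a$, the first term of $r$ in \eqref{onesided} is constant and $1-y$ increases, so we may assume $t\le a$. With $u=e^{t-a}/2$,
\[
r\big(\kappa e^{-t},1-u\big)=u+\frac1{1+2(e^a/\kappa)u(1-u)}.
\]
Since $e^a/\kappa\to e^b$, the stated limit follows. For $u>0$, the limiting expression is below $1$ exactly when $2e^b(1-u)^2>1$. Such a $u$ exists if and only if $b>-\log2$.

(iii) Suppose first that $a\to\infty$. For fixed $h>0$, the set $A_{a-h}$ satisfies $\kappa P_0(A_{a-h})\sim\lambda$ and $Q(A_{a-h})\ge1-\ol F(h)$ for all $Q\in\cQ$. Letting $h\to\infty$ slowly gives $\rho_*\le\lambda/(1+\lambda)+o(1)$.

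For the converse, let $G$ be $P_0$ conditioned on $\{|x|\ge a\}$. Then $\kappa P_0(A)\ge\lambda G(A)$ for all $A$, so $\rho(G)\ge\lambda/(1+\lambda)$. By monotonicity of $f$, the distance between $G$ and its translate by $h$ is at most $1-\ol F(a+|h|)/\ol F(a)$, which tends to $0$. By dominated convergence, $\TV(G*P_0,G)\to0$. For each $n$, the law $G*P_0=\int P_t\,dG(t)$ is a total variation limit of elements of $\cQ$, because translation is continuous in $L^1$. Lemma~\ref{lem:level}(c) gives $\rho_*\ge\lambda/(1+\lambda)-o(1)$.

Along a subsequence on which $a$ is bounded, $\lambda\to\infty$. Choose $a'\to\infty$ with $\kappa\ol F(a')\to\infty$. Since $\rho_*$ is non-increasing in $a$, the previous case gives $\rho_*\to1$. \qed

\subsection{Proof of Corollary~\ref{cor:gauss}}

By Theorems~\ref{thm:main} and~\ref{thm:ratio}, it is enough to show $\rho_*\sim\Psi$. Differentiation shows that $\Psi=\min_t\{\ol\Phi(a-t)+2\kappa\ol\Phi(t)\}$. Let $\tau=\sqrt{2\log(n/s)}$. Passing to a subsequence, assume $a-\tau\to b\in[-\infty,\infty]$.

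We have $\kappa\ol\Phi(\tau)\to0$, and $\kappa\ol\Phi(\tau-\eta)\to\infty$ for each $\eta>0$. Hence both $\Psi$ and \eqref{thr} tend to $\ol\Phi(b)$, which settles the case $b<\infty$. If $b=\infty$, Lemma~\ref{lem:level}(d) gives
\[
\rho_*\sim z(\ol Q)=\inf_{t\ge0}\{2\kappa\ol\Phi(t)+\ol\Phi(a-t)-\ol\Phi(a+t)\}.
\]
Values $t<1$ are irrelevant, since $\kappa\to\infty$. For $t\ge1$ we have $\ol\Phi(a+t)\le e^{-2a}\ol\Phi(a-t)$. So $z(\ol Q)\sim\Psi$.

For \eqref{const}, take $s=\lceil An^{1-\beta}\rceil$ and $d=a-t_*$. Since $2\kappa\phi(t_*)=\phi(d)$, Mills' ratio gives $\Psi\sim\phi(d)\,a/(d\,t_*)$. Finally, $d/a\to(\alpha-\beta)/(2\alpha)$, $t_*/a\to(\alpha+\beta)/(2\alpha)$, and
\[
\frac{d^2}2=\frac{(\alpha-\beta)^2}{4\alpha}\log n-\frac{\alpha-\beta}{2\alpha}\log\frac2A+o(1).
\]
Substituting gives \eqref{const}. \qed

\subsection{Proof of Proposition~\ref{prop:adapt}}

Draw $S$ uniformly with $|S|=s$, and then $S'\supset S$ uniformly with $|S'|=s'$. Let $\te=a\II_S$ and $\te'=\te+n^{-1}\II_{S'\setminus S}$. The laws of $X$ under $\te$ and $\te'$ are within $s'/n\to0$ in total variation. We may therefore generate $X$ under $\te$ when computing the loss $L'$ at $\te'$. Let $L,N,V,T$ refer to $\te$.

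Given $X$ and $S$, each null lies in $S'$ with probability $(s'-s)/(n-s)\to0$. Averaging over $S'$ gives
\[
EL'\ge1+E\Big[\frac V{N\vee1}\Big(1-\frac Nn\Big)\Big]-o(1).
\]
The pair $(S,X)$ follows the $P_a$-model, and $f_a/f_0\le e^a$. Hence $1-q_i\ge(1+e^b)^{-1}-o(1)$ uniformly, and $z(P_a)\ge1\wedge\kappa e^{-a}$ stays away from $0$. By Lemma~\ref{lem:post},
\[
EL'\ge1+(1+e^b)^{-1}E\big[(1-N/n)\II\{N\ge1\}\big]-o(1).
\]
If $N=0$ then $1-L=0$. If $N\ge1$ then $1-L\le T/N\le1\wedge(s/N)\le1-N/n+s/n$. The last expectation is thus at least $1-EL-o(1)$, and the result follows. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Put $x=c/(1-c)\le1\le\kappa$, and note that $p(x)=c$. Let $f_0$ equal $1-x/\kappa$ on $[0,1)$ and $x/\kappa$ on $[1,2)$. For all $a\ne0$, let $f_a$ equal $c$ on $[1,2)$ and $1-c$ on $[2,3)$. Then $\cQ$ has a single element $Q$.

If $A\cap[1,2)$ has Lebesgue measure $t$, concavity gives
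\[
Q(A^c)+p(\kappa P_0(A))\ge(1-t)c+p(tx)\ge c,
\]
with equality for $A=[2,3)$. So $\rho_*=c$ by Lemma~\ref{lem:level}(b).

Let $K$ and $K'$ be the numbers of signals and of nulls in $[1,2)$. They are independent, with $K\sim\Bin(s,c)$ and $EK'=sx$. Both are observed, because $K=s-\#\{i:X_i\ge2\}$. Thresholding at $2$ or at $1$, whichever is better, has loss $(K/s)\wedge(K'/(K'+s))$. By Jensen's inequality in $K'$, the risk is at most
\[
E\big[(K/s)\wedge c\big]=c-\frac{E|K-sc|}{2s}.
\]
With $\sigma^2=sc(1-c)\ge1/2$, we have $E(K-sc)^4\le3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $E|K-sc|\ge\sigma/\sqrt5\ge\sqrt{sc/10}$. Since $2\sqrt{10}<7$, the proof is complete. \qed

\end{document}
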